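# Straight or Curved? Adverse Selection in the Holmström–Milgrom Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Holmström–Milgrom model when the risk-averse agent privately knows his quadratic effort cost. Contrary to earlier claims, linear contracts do not survive. With two types, we obtain the optimal menu in closed form for all parameter values. The less productive type's piece rate rises with past performance, stays constant, or falls, according as the gap between the types is below, at, or above risk aversion times variance. With a continuum of types, linear menus are never optimal, and we obtain the optimal menu in closed form under a strengthened regularity condition. Over a long horizon $T$, private information costs order $\log T$ if the range of types is below an explicit threshold, and order $T$ if it is above.

**JEL:** D82, D86

## 1 Introduction

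Contract theory has two classic explanations for linear pay. In Holmström and Milgrom (1987), a risk-averse agent of known productivity adjusts his effort as output accumulates, and the optimal contract is linear. In Laffont and Tirole (1986), a risk-neutral agent has private information, and a menu of linear contracts is optimal. Castro-Pires, Kattwinkel and Knoepfle (2025, henceforth CKK) extend the second explanation to agents who flexibly choose an output distribution, and they name dynamic environments as a next step. Managers and contractors are typically risk averse, privately informed, and working over time. What contracts should they be offered?

The difficulty lies in double deviations. An agent who takes a contract meant for another type can adjust his effort after every history, and his effort today moves the incentives he faces tomorrow. The answer in the literature is nonetheless that linear menus remain optimal (Sung, 2005; Packham, 2018).

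This paper shows that they do not, and finds the contracts that replace them. Output is a Brownian motion whose drift $a$ costs the agent $a^2/2\theta$. His productivity $\theta$ is private, and his absolute risk aversion is $r$.

To see why linearity fails, give type $\theta$ a contract with slope $\beta$ and raise the piece rate after some set of histories. The surplus this creates is weighted by the true probabilities, under which output has drift $\theta\beta$. The rent it creates for a type $\theta+\delta$ is weighted by that type's probabilities times his marginal utility, under which output has drift $(\theta+\delta-r)\beta$. Unless $\delta=r$, the two weightings differ. The principal then gains by moving incentives toward histories that matter more to her than to the imitator.

Our main result, Theorem 1, solves this tradeoff exactly among all path-dependent contracts. The optimal piece rate is an explicit function of time and one performance score, and it is a martingale. We use it to obtain the following.

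- With two types, Theorem 2 gives the optimal menu for all parameter values. It is linear if and only if $\delta=r$.
- With a continuum of types, Theorem 3 shows that linear menus are strictly suboptimal for every horizon and every positive continuous density.
- Theorem 4 gives the optimal menu for a continuum of types under a condition on primitives, and verifies it against all double deviations.
- Theorem 5 shows that the cost of private information grows like $\log T$ when $\bar\theta-\underline\theta<r^2/(\underline\theta+r)$, and like $T$ when the inequality is reversed. Below this threshold, optimal menus earn asymptotically the same profit rate as if types were known, while linear menus lose a fixed fraction of it.

**Related literature.** CKK characterize static incentive compatibility with hidden types and the flexible actions of Georgiadis, Ravid and Szentes (2024). Like them, we track each type's best response to each contract. Like them and Castro-Pires, Chade and Swinkels (2024), we solve a relaxed problem and then verify it.

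Closest to our model are Sung (2005) and Packham (2018). Sung reports that linear menus are optimal among contracts on terminal output, in a model that also allows control of volatility. Theorem 3 shows that this conclusion fails with fixed volatility and quadratic costs, even among such contracts. Packham's Proposition 2 asserts linearity with two types. With quadratic costs and equal outside options her model is ours, so Theorem 2 contradicts that assertion unless $\delta=r$. The discrepancy arises in her Proposition 1, which computes the imitator's effort as if it did not affect later piece rates.

Cvitanić, Wan and Yang (2013), Hernández Santibáñez, Possamaï and Zhou (2020), and Alonso Alvarez, Ekren and Huang (2026) study dynamic screening with hidden effort through control problems that track each type's continuation value. To our knowledge, the Holmström–Milgrom problem with hidden types has not been solved explicitly before. The idea that risk helps to screen risk-averse agents appears in Maskin and Riley (1984) and, for managerial pay, in Garrett and Pavan (2015).

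The form of our solution is suggested by the martingales of Bass (1983), which maximize expected volatility (Backhoff-Veraguas et al., 2020), and by their geometric versions (Backhoff, Loeper and Obłój, 2024; Beiglböck, Pammer and Riess, 2024). Bovo, De Angelis and Villeneuve (2026) meet a Bellman equation with the same nonlinearity under limited liability and known types. Our proofs do not use these results.

**Roadmap.** Section 2 sets up the model and Section 3 gives two benchmarks. Section 4 states the main theorem. Section 5 derives optimal menus, and Section 6 concludes. Proofs not in the text are in the Appendix.

## 2 Model

**Environment.** Cumulative output $X$ is the coordinate process on continuous paths over $[0,T]$, with Wiener measure $P^0$ and the augmented filtration. The agent chooses a progressively measurable, pathwise square-integrable effort process $a$. This induces the law $dP^a=D^a_T\,dP^0$, where
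$$D^a_t=\exp\Big(\int_0^t a\,dX-\tfrac12\int_0^t a^2ds\Big).$$
Under $P^a$ we have $dX=a\,dt+dB$ for a Brownian motion $B$. An agent of type $\theta>0$ who is paid $\xi$ obtains
$$E^a\Big[-\exp\Big\{-r\Big(\xi-\int_0^T\frac{a_t^2}{2\theta}\,dt\Big)\Big\}\Big],\qquad r>0. \tag{1}$$
Effort is admissible if $\sup_t D_t^a\exp(\frac r{2\theta}\int_0^ta^2ds)$ lies in $L^p(P^0)$ for some $p>1$. All bounded efforts qualify. Unit volatility is a normalization: with volatility $\sigma$, replace $(\theta,r)$ by $(\theta/\sigma,r\sigma)$.

The expected effort cost is $D_{KL}(P^a\|P^0)/\theta$. This is the technology of CKK's Example 1, placed on output paths (see Hébert, 2018). Payoffs in (1) are not additively separable, however, so CKK's characterization does not apply.

**Contracts.** A contract is any measurable function $\xi$ of the output path with $E^0e^{p|\xi|}<\infty$ for all $p$. Let $v(\xi,\theta)$ be the certainty equivalent of type $\theta$'s maximal utility. A risk-neutral principal commits to a menu $\{\xi_\theta\}$ subject to
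$$V(\theta):=v(\xi_\theta,\theta)\ge v(\xi_{\hat\theta},\theta)\quad\text{and}\quad V(\theta)\ge0\qquad\text{for all }\theta,\hat\theta.$$
Since $v$ maximizes over effort, these constraints cover all double deviations. She maximizes the expectation of $X_T-\xi_\theta$, and we require profit to be measurable in the type. The contract $\xi=0$ amounts to exclusion. As in CKK, contracts do not use lotteries.

For a type $\theta$, write
$$\gamma=\theta-r,\qquad A=\theta+r,\qquad \bar z=\frac\theta A,\qquad \bar S=\frac{\theta^2T}{2A}.$$
An expression $\gamma^{-1}\log Ee^{\gamma\xi}$ means $E\xi$ when $\gamma=0$, and $\mathcal N$ is a standard normal variable. A *continuum of types* means a distribution $F$ with a continuous density $f>0$ on $[\underline\theta,\bar\theta]\subset(0,\infty)$. In that case $\lambda=(1-F)/f$.

## 3 Benchmarks: the separate problems

### 3.1 Pure Moral Hazard

The following representation is standard (Holmström and Milgrom, 1987; Schättler and Sung, 1993). We prove it for our class of contracts.

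**Lemma 1.** *Fix $\xi$ and $\theta$, and let $Y_t=\gamma^{-1}\log E^0_te^{\gamma\xi}$. Then $V:=v(\xi,\theta)=Y_0$, and there is a unique process $Z$ with*
$$Y_t=V+\int_0^tZ\,dX-\frac\gamma2\tau_t,\qquad \tau_t:=\int_0^tZ^2ds. \tag{2}$$
*The unique best response is $a=\theta Z$. Under its law $P$, we have $E^P\tau_T<\infty$, and the principal earns $S-V$, where*
$$S=E^P\int_0^T\Big(\theta Z-\frac A2Z^2\Big)dt=\bar S-\frac A2E^P\int_0^T(Z-\bar z)^2dt. \tag{3}$$
*Conversely, every constant $V$ and bounded $Z$ arise in this way from the contract $\xi=Y_T$ defined by (2).*

We call $Z$ the *piece rate* and $S$ the *surplus*. If the type is known, the principal sets $V=0$ and $Z\equiv\bar z$, and earns $\bar S$.

### 3.2 Screening with Linear Contracts

A linear contract $c+\beta X_T$ has $Z\equiv\beta$ and value $c+\gamma\beta^2T/2$ for every type. With a continuum of types, the usual envelope argument shows that the best linear menu solves
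$$\max\ T\int\Big[\theta\beta_\theta-\tfrac12\big(\theta+r+\lambda(\theta)\big)\beta_\theta^2\Big]dF(\theta)\quad\text{over nondecreasing }\beta\ge0. \tag{4}$$
If $\theta/(\theta+r+\lambda(\theta))$ is nondecreasing, it is the solution. In all cases the shortfall from the known-type profit $\int\bar S\,dF$ is a positive constant times $T$.

## 4 Characterization in the joint problem

Consider a contract meant for type $\theta$, with $V,Z,\tau,P$ as in Lemma 1, and let $B=X-\theta\int Z\,dt$. For an imitator of type $\theta+\delta>0$, define
$$\gamma'=\gamma+\delta,\qquad\alpha=\delta-r,\qquad\omega=\delta A-r^2,$$
$$N_t=\exp\Big(\alpha\int_0^tZ\,dB+\frac\omega2\tau_t\Big),\qquad I_\delta=\frac12E^P\int_0^TN_tZ_t^2\,dt.$$
The next lemma expresses the imitator's best double deviation through the single number $I_\delta$.

**Lemma 2.** *$I_\delta$ is finite, and*
$$v(\xi,\theta+\delta)-V=\phi(I_\delta),\qquad\phi(I):=\frac1{\gamma'}\log(1+\gamma'\delta I), \tag{5}$$
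*with $\phi(I)=\delta I$ if $\gamma'=0$. If $\gamma'\neq0$, this gain also equals $\frac1{\gamma'}\log E^PN_T$. Moreover,*
$$\frac{\partial v(\xi,\theta)}{\partial\theta}=I_0=\frac12E^Q\tau_T\ge0,\qquad\text{where } dQ:=e^{\gamma(\xi-V)}dP^0 .$$

Under $Q$, output has drift $\gamma Z$.

The principal wants $S$ high and $I_\delta$ low. To describe how she trades them off, fix $\delta\ge0$ with $\delta\ne r$ and a weight $m>0$. Set $k=\omega/\alpha$, and define an increasing bijection $g$ of $\mathbb R$ by
$$A\,g(w)+m\,\frac{e^{\alpha g(w)}-1}{\alpha}=\theta w. \tag{6}$$
Explicitly, $g(w)=\bar zw+\alpha^{-1}\big[n-\Lambda(ne^{n+\alpha\bar zw})\big]$, where $n=m/A$ and $\Lambda$ is the Lambert function. Let
$$\ell(t,w)=\frac1k\log E\exp\big\{k\,g(w+\sqrt{T-t}\,\mathcal N)\big\},\qquad z=\frac{\partial\ell}{\partial w}.$$
Finally, compute a *score* $W$ from observed output by
$$dW_t=dX_t+(k-\theta)\,z(t,W_t)\,dt,\qquad W_0=w_0,\quad\text{where }\ell(0,w_0)=0. \tag{7}$$

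**Theorem 1.** *The contracts that maximize $S-mI_\delta$ are exactly*
$$\xi=V+g(W_T)+\frac{r\theta}{2(r-\delta)}\int_0^Tz(t,W_t)^2\,dt,\qquad V\in\mathbb R. \tag{8}$$
*Such a contract has value $V$ to type $\theta$ and piece rate $Z_t=z(t,W_t)$, with the following properties.*

1. **Downward distortion:** *$0<Z_t<\bar z$.*
2. **No trend:** *$Z$ is a martingale under $P$.*
3. **Curvature:** *$z(t,\cdot)$ is strictly increasing if $\delta<r$ and strictly decreasing if $\delta>r$.*

When $\delta<r$, risk aversion dominates and the imitator puts extra weight on low output. The principal therefore weakens incentives after bad performance. When $\delta>r$, the imitator's extra productivity dominates, and she weakens incentives after good performance.

### 4.1 How to use Theorem 1

With two types, the rent (5) is increasing in $I_\delta$, and the principal's problem reduces to choosing the number $m$.

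With a continuum of types, we use $\delta=0$. In any feasible menu $V$ is nondecreasing, by Lemma 2. It touches $v(\xi_\theta,\cdot)$ from above at $\theta$, so $V'(\theta)=I_0(\xi_\theta)$ almost everywhere. Hence $V(\theta)\ge\int_{\underline\theta}^\theta I_0(\xi_t)\,dt$, and
$$\text{profit}\le\int\big[S(\xi_\theta)-\lambda(\theta)I_0(\xi_\theta)\big]\,dF(\theta). \tag{9}$$
Equality holds if $V(\theta)=\int_{\underline\theta}^\theta I_0(\xi_t)\,dt$ for all $\theta$. Theorem 1 with $m=\lambda(\theta)$ maximizes the bound type by type. What remains is to check global incentive compatibility.

## 5 Optimal menus

### 5.1 Two Types

Let the types be $\theta$ and $\theta+\delta$, with $\delta>0$, and let the latter have probability $p\in(0,1)$. In this subsection $\lambda=p/(1-p)$. Write $S^m$ and $I^m$ for the values of $S$ and $I_\delta$ under contract (8).

**Theorem 2.** *An optimal menu exists. In every optimal menu, the low type gets no rent. The high type gets a linear contract with slope $\bar z(\theta+\delta)$ and rent $R=v(\xi_\theta,\theta+\delta)$.*

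1. *If $\delta\ne r$, the low type's contract is (8) with $V=0$, where $m$ maximizes $S^m-\lambda\phi(I^m)$ over $m>0$ and satisfies $m=\lambda\delta e^{-\gamma'R}$.*
2. *If $\delta=r$, his contract is linear with slope $\theta/(\theta+r+\lambda r)$.*

*In particular, a linear menu is optimal if and only if $\delta=r$.*

### 5.2 A Continuum of Types

With a continuum of types there is no exceptional case, and no regularity condition is needed.

**Theorem 3.** *For every $r>0$, $T>0$ and $F$, some feasible menu of contracts that depend only on $X_T$ earns strictly more than every linear menu.*

#### 5.2.1 Relaxed Problem Approach

Let $n(\theta)=\lambda(\theta)/(\theta+r)$ and $\bar s=\bar z(\bar\theta)^2T$.

**Assumption 1.** *The density is continuously differentiable, and for all $\theta$,*
$$-n'(\theta)\ \ge\ r\bar s\Big(1+\frac{\bar\theta r\bar s}4\Big)\Big[(1+n(\theta))^2+2r^2\bar s\Big].$$

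At $r=0$, the inequality is CKK's regularity condition for the cost coefficient $1/\theta$. If $n'<0$ throughout, it holds whenever $T$ is small enough. For example, it holds for uniform types on $[1,2]$ with $r=0.1$ and $T\le4$.

**Theorem 4.** *Under Assumption 1, the following menu is optimal, and it is unique up to a null set of types. Type $\theta$ receives (8) with $\delta=0$ and $m=\lambda(\theta)$:*
$$\xi_\theta=\int_{\underline\theta}^\theta\rho(t)\,dt+g(W_T)+\frac\theta2\int_0^TZ_t^2\,dt,\qquad\rho(\theta)=-\frac1rE\,g(w_0+\sqrt T\,\mathcal N).$$
*The highest type's contract is linear, with $g(w)=\bar zw$. For every other type, the piece rate is strictly increasing in the score, and at all dates*
$$\frac\theta{\theta+r+\lambda(\theta)}<E^PZ_t<\frac\theta{\theta+r}.$$

The three terms in $\xi_\theta$ are the information rent, a convex bonus on the score, and a reimbursement of the recommended effort cost. Expected incentives are strictly stronger than in the best linear menu. The Lambert function also appears in CKK's static Example 3, with logarithmic utility.

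#### 5.2.2 Long Horizons and Binding Double Deviations

Fix $r$ and $F$, and drop Assumption 1. The *cost of private information*, $\mathcal L(T)$, is $\int\bar S\,dF$ minus the supremum of profit over feasible menus.

**Theorem 5.** *As $T\to\infty$,*
$$\mathcal L(T)\asymp\log T\quad\text{if }\ \bar\theta-\underline\theta<\frac{r^2}{\underline\theta+r},\qquad\qquad\mathcal L(T)\asymp T\quad\text{if }\ \bar\theta-\underline\theta>\frac{r^2}{\underline\theta+r}.$$

Below the threshold, the principal offers the efficient piece rate but freezes pay if performance falls too far behind, in the spirit of Radner's (1985) review strategies. Freezing is rare, yet it weighs heavily with a risk-averse imitator. Above the threshold, $\omega>0$ for some pairs of types. The imitator can then afford to keep performance on track, and he collects a rent proportional to $T$.

The proof also shows that the relaxed problem (9) always loses only order $\log T$. Above the threshold its solution is therefore infeasible for large $T$, so Theorem 4 cannot hold without some restriction.

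## 6 Discussion and concluding remarks

Holmström–Milgrom linearity rests on the principal facing the same problem after every history. A hidden type breaks this stationarity, because the weight $N_t$ that an imitator places on the current history keeps moving. That weight is the only state variable in Theorem 1.

Our results have limits. The closed form uses quadratic costs, and optimality is among contracts without lotteries. For a continuum of types outside Assumption 1, we rule out linear menus and find the order of the long-run loss, but we do not find the exact optimum. Theorem 5 also leaves open the case in which the range of types equals the threshold.

---

# APPENDIX

## A Main Proofs

### A.1 Proof of Lemma 1

Martingale representation, applied to $e^{\gamma Y}$ (to $Y$ if $\gamma=0$), gives (2) with $V=Y_0$. Jensen's inequality gives $e^{|\gamma||Y_t|}\le E_t^0e^{|\gamma||\xi|}$, and $e^{|Y_t|}\le E^0_te^{|\xi|}$ if $\gamma=0$. By Doob's inequality, $Y^*=\sup_t|Y_t|$ has all exponential moments.

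For an admissible $a$, let $G_t=D^a_t\exp(-rY_t+\frac r{2\theta}\int_0^ta^2ds)$. The agent's utility is $-E^0G_T$, and Itô's formula gives
$$dG=G\,(a-rZ)\,dX+\frac r{2\theta}\,G\,(a-\theta Z)^2dt.$$
By Hölder's inequality $\sup_tG_t$ is integrable. Localization therefore yields $E^0G_T\ge e^{-rY_0}$, with equality exactly when $a=\theta Z$. This effort is admissible, because for it
$$D_t^a\exp\Big(\frac r{2\theta}\int_0^ta^2ds\Big)=e^{\theta(Y_t-Y_0)}.$$

The last identity also shows that $dP/dP^0$ has all moments, so $E^PY^*<\infty$. Under $P$,
$$Y_t=V+\int_0^tZ\,dB+\frac A2\tau_t. \tag{10}$$
Localization gives $E^P\tau_T<\infty$ and $E^P\xi=V+\frac A2E^P\tau_T$. Since $E^PX_T=\theta E^P\int Z\,dt$, we obtain (3).

Conversely, if $Z$ is bounded, then $Y_T$ in (2) has all exponential moments, and $e^{\gamma Y}$ (or $Y$, if $\gamma=0$) is a $P^0$-martingale. ∎

### A.2 Proof of Lemma 2

Let $M_t=e^{\gamma'(Y_t-V)}$. The density process of $P$ is $D_t=\exp(\theta\int_0^t Z\,dB+\theta^2\tau_t/2)$. By (10) and $\gamma'A-\theta^2=\omega$, we have $M=ND$. Hence
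$$I_\delta=\frac12E^0\int_0^TM_tZ_t^2\,dt,\qquad E^0M_T=E^PN_T. \tag{11}$$
By (2), $dM=\gamma'MZ\,dX+\frac{\gamma'\delta}2MZ^2dt$, and $\sup_tM_t$ is integrable. For every real $\delta$ with $\gamma'\delta\ne0$, localization shows that $I_\delta<\infty$ and $E^0M_T=1+\gamma'\delta I_\delta$.

By (11), $I_\delta$ is convex in $\delta$. It is therefore finite and continuous on all of $\mathbb R$. Lemma 1 for type $\theta+\delta$ now gives (5) when $\gamma'\ne0$. When $\gamma'=0$, (2) gives $E^0\xi-V=-\frac\gamma2E^0\tau_T=\delta I_\delta$.

Dividing (5) by $\delta$ and letting $\delta\to0$ gives the derivative. At $\delta=0$, $M$ is the density process of $Q$, so $I_0=\frac12E^Q\tau_T$. ∎

### A.3 Proof of Theorem 1

**Step 1: Regularity.** By (6), $g'=\bar zq$, where
$$q=\frac1{1+ne^{\alpha g}}\in(0,1),\qquad q'=-\alpha\bar zq^2(1-q).$$
So all derivatives of $g$ are bounded. Hence $\ell$ is smooth on $[0,T]\times\mathbb R$, $\ell-g$ is bounded, and
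$$\ell_t+\tfrac12\ell_{ww}+\tfrac k2\ell_w^2=0,\qquad\ell(T,\cdot)=g. \tag{12}$$
The function $z$ is a mean of $g'$ under weights proportional to $e^{kg}$, so $0<z<\bar z$. Its derivative $z_w$ is the weighted mean of $g''$ plus $k$ times the weighted variance of $g'$, so it is bounded. Thus $\ell(t,\cdot)$ is an increasing bijection of $\mathbb R$, and (7) has a unique solution along every output path.

**Step 2: A value function.** Let $\chi(t,\cdot)$ be the inverse of $\ell(t,\cdot)$, and let $\zeta(t,y)=z(t,\chi(t,y))=1/\chi_y(t,y)$. Equation (12) becomes $\chi_t=\frac12(\zeta_y+k\zeta)$. Differentiating in $y$ and using (6),
$$\Big(\frac1\zeta\Big)_t=\frac12(\zeta_{yy}+k\zeta_y),\qquad\frac\theta{\zeta(T,y)}=A+me^{\alpha y}.$$
Define the bounded function $J(t,y)=\frac\theta2\int_t^T\zeta(s,y)\,ds$. Integrating the last display over time gives
$$J_t=-\frac\theta2\zeta,\qquad J_{yy}+kJ_y=A+me^{\alpha y}-\frac\theta\zeta. \tag{13}$$

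**Step 3: Verification.** For an arbitrary contract, put $y_t=\int_0^tZ\,dB+\frac k2\tau_t$, so that $N=e^{\alpha y}$. By Itô's formula and (13),
$$dJ(t,y_t)+\Big[\theta Z-\tfrac12(A+mN)Z^2\Big]dt=J_yZ\,dB-\frac\theta{2\zeta}(Z-\zeta)^2dt.$$
Stop when $|y|+\tau$ reaches $j$, take expectations, and let $j\to\infty$. Since $J$ is bounded, $J(T,\cdot)=0$, and $E^P\tau_T$ and $I_\delta$ are finite, we obtain
$$S-mI_\delta=J(0,0)-\frac\theta2E^P\int_0^T\frac{\big(Z_t-\zeta(t,y_t)\big)^2}{\zeta(t,y_t)}\,dt. \tag{14}$$

Now let $W$ solve (7), and take the contract with piece rate $Z_t=z(t,W_t)$ and value $V$. Then $dW=dB+kZ\,dt$. By (12) and Itô's formula, $\ell(t,W_t)=y_t$. Hence $Z_t=\zeta(t,y_t)$, and the contract attains $J(0,0)$. By (10), it pays $V+g(W_T)+\frac{A-k}2\tau_T$. This is (8), because $A-k=r\theta/(r-\delta)$.

Conversely, (14) forces any maximizer to satisfy $Z_t=\zeta(t,y_t)$ almost everywhere. Itô's formula then shows that $\chi(t,y_t)$ solves (7), so the contract is (8).

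**Step 4: Properties.** Item 1 was shown in Step 1. Differentiating (12) gives $z_t+\frac12z_{ww}+kzz_w=0$. Thus $dZ=z_w\,dB$, which proves item 2. The same equation gives
$$z(t,w)=E\,g'(W_T^{t,w}), \tag{15}$$
where $W^{t,w}$ solves $dW=dB+kz\,ds$ starting from $w$ at time $t$. This solution is strictly increasing in $w$. Since $g'$ is strictly increasing if $\alpha<0$ and strictly decreasing if $\alpha>0$, item 3 follows. ∎

## B Proofs for Optimal Menus

### B.1 Proof of Theorem 2

Let $S$ and $I=I_\delta$ refer to the low type's contract. The high type's reporting constraint and the low type's participation constraint imply
$$\text{profit}\le(1-p)\big[S-\lambda\phi(I)\big]+p\,\bar S(\theta+\delta).$$
Equality holds exactly when both constraints bind and the high type's piece rate is $\bar z(\theta+\delta)$. We first maximize $S-\lambda\phi(I)$. Note that $\phi'(I)=\delta e^{-\gamma'\phi(I)}$.

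*Case $\delta=r$.* Here $\alpha=0$, $\gamma'=\theta$ and $\omega=r\theta$. By Jensen's inequality,
$$\phi(I)=\frac1\theta\log E^Pe^{r\theta\tau_T/2}\ge\frac r2E^P\tau_T,$$
with equality for constant $Z$. So $S-\lambda\phi(I)\le E^P\int[\theta Z-\frac12(A+\lambda r)Z^2]\,dt$, and the unique maximizer is $Z\equiv\theta/(A+\lambda r)$.

*Case $\delta\ne r$ and $\gamma'\le0$.* Here $\phi$ is convex. By revealed preference, $I^m$ is nonincreasing in $m$.

It is also continuous. Indeed, $z$ and $w_0$ are continuous in $m$, and the bounds on $z$ and $z_w$ are uniform in $m$. By Gronwall's inequality, the bounded process $Z$ is pathwise continuous in $m$, and (11) gives continuity of $I^m$.

Hence $m=\lambda\phi'(I^m)$ has a solution $m\ge\lambda\delta$. For any contract,
$$S-\lambda\phi(I)\le S-mI+mI^m-\lambda\phi(I^m)\le S^m-\lambda\phi(I^m).$$
By Theorem 1, equality requires (8).

*Case $\delta\ne r$ and $\gamma'>0$.* For $I\ge0$,
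$$\lambda\phi(I)=\min_{0<m\le\lambda\delta}\,[mI+c(m)],\qquad c(m)=\frac\lambda{\gamma'}\Big(\log\frac{\lambda\delta}m-1\Big)+\frac m{\gamma'\delta},$$
with the minimum at $m=\lambda\phi'(I)$. The function $h(m)=S^m-mI^m$ is convex and at most $\bar S$, and $c(m)\to\infty$ as $m\to0$. So $h-c$ attains its maximum on $(0,\lambda\delta]$. This maximum equals the supremum of $S-\lambda\phi(I)$, and the corresponding contract (8) attains it.

For any maximizing contract, take $m=\lambda\phi'(I)$. Then $S-mI-c(m)\ge h(m)-c(m)$, so the contract is (8).

*Remaining constraints.* In every case $0\le Z\le\bar z$. Writing
$$\xi_\theta=\int Z\,dX-\frac{\gamma'}2\tau_T+\frac\delta2\tau_T$$
and using Lemma 1 for the high type gives $0\le R\le\delta\bar z^2T/2$. The low type values the high type's contract at $R-\delta\bar z(\theta+\delta)^2T/2<0$. The bound on profit is therefore attained. For $\delta\neq r$, the low type's piece rate is not constant, by item 3 of Theorem 1. ∎

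### B.2 Proof of Theorem 3

Replacing $\beta$ by $\min(\beta,\bar z)$ preserves monotonicity and weakly raises (4). By Helly's theorem, (4) has a solution with $0\le\beta\le\bar z$. A small constant slope earns positive profit, so $\beta^*:=\beta(\bar\theta-)>0$.

**Step 1: A feasible perturbation.** Take a smooth $\psi$ with bounded derivatives, and let $\Xi=X_T+\epsilon\psi(X_T)$. Let $K$ be the cumulant generating function of $\Xi$ under $P^0$. Then $\partial_\beta v(\beta\Xi,\theta)=K'(\gamma\beta)$, which is nondecreasing in $\theta$ for $\beta\ge0$. By this single-crossing property, the menu $c_\theta+\beta_\theta\Xi$ is feasible when the constants $c_\theta$ satisfy the envelope formula with $V(\underline\theta)=0$. Its profit $\Pi(\epsilon)$ is the right side of (9).

**Step 2: The first-order effect.** The piece rate is $Z_t=\beta(1+\epsilon h_t)$, where $h_t=E^Q_t\psi'(X_T)$ is bounded. Uniformly in $\theta$,
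$$S=T\Big(\theta\beta-\frac A2\beta^2\Big)+\epsilon\beta(\theta-A\beta)E^P\!\int_0^T h_t\,dt+O(\epsilon^2),$$
$$I_0=\frac{\beta^2T}2+\epsilon\beta^2T\,E^Q\psi'(X_T)+O(\epsilon^2).$$
As $\epsilon\to0$, the laws $P$ and $Q$ converge in total variation to Brownian motions with drifts $\theta\beta$ and $\gamma\beta$. Let $\tilde\psi(x)=E\psi'(x+\sqrt T\mathcal N)$. Then $E^Ph_t\to\tilde\psi(\beta(\gamma T+rt))$ and $E^Q\psi'(X_T)\to\tilde\psi(\beta\gamma T)$. By dominated convergence,
$$\Pi'(0)=\int\tilde\psi\,d(\nu_+-\nu_-).$$
Here $\nu_+$ is the image of the measure $\beta(\theta-A\beta)\,dF\,dt$ under $(\theta,t)\mapsto\beta(\gamma T+rt)$. The measure $\nu_-$ is the image of $T\lambda\beta^2dF$ under $\theta\mapsto\beta\gamma T$. Both are finite and nonnegative.

**Step 3: The effect is not always zero.** Suppose $\Pi'(0)=0$ for every $\psi$. Taking sines and cosines for $\psi'$ shows that $\nu_+$ and $\nu_-$ have the same Fourier transform, so they are equal.

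The measure $\nu_-$ has no mass above $\beta^*(\bar\theta-r)^+T$, which is strictly below $\beta^*\bar\theta T$. But $\beta(\gamma T+rt)\to\beta^*\bar\theta T$ as $\theta\uparrow\bar\theta$ and $t\uparrow T$. So $\beta=\bar z$ almost everywhere on some interval $(\theta_0,\bar\theta)$, and by monotonicity everywhere on it.

Now subtract from $\beta$ a small multiple of a smooth bump $\varphi\ge0$ supported in that interval. Monotonicity is preserved, because $\bar z$ has a positive derivative. The objective (4) rises at rate $T\int\varphi\lambda\bar z\,dF>0$, a contradiction.

Thus $\Pi'(0)\neq0$ for some $\psi$, and a small $\epsilon$ of the right sign beats the best linear menu. ∎

### B.3 A bound on double deviations

Consider a contract for type $\theta$ with bounded piece rate $Z\ge0$. Let $\rho_t=\frac12E_t^Q[\tau_T-\tau_t]$, so that $\rho_0=I_0$. Define $\eta$ by
$$d\rho_t=\eta_t\,(dX_t-\gamma Z_t\,dt)-\tfrac12Z_t^2\,dt.$$

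**Lemma 3.** *Suppose $0\le\eta\le uZ$ for a constant $u>0$, and let $b=2u(1+\bar\theta u)$.*

1. *If $\delta+2\delta\kappa x+\gamma'\kappa^2x^2\le\kappa$ for all $x\in[0,u]$, then $v(\xi,\theta+\delta)\le V+\kappa\rho_0$.*
2. *If $|\delta|\le1/(2b)$ and $\theta+\delta\le\bar\theta$, then $\kappa=\delta/(1-b\delta)$ satisfies this condition.*
3. *Suppose every contract in a menu satisfies $0\le\eta\le uZ$. Let $\rho(\theta)=I_0(\xi_\theta)$, and suppose that $V(\theta)=\int_{\underline\theta}^\theta\rho$ and that $\rho(\theta)e^{-4b\theta}$ is nondecreasing. Then no misreport of size at most $1/(2b)$ is profitable.*

**Proof.** For item 1, let $\tilde Y_t=Y_t+\kappa\rho_t$ and $\tilde Z=Z+\kappa\eta$. Then $\tilde Y_T=\xi$, and
$$d\tilde Y=\tilde Z\,dX-\frac{\gamma'}2\tilde Z^2dt-\frac12\big[\kappa Z^2-\delta Z^2-2\delta\kappa Z\eta-\gamma'\kappa^2\eta^2\big]dt.$$
The bracket is nonnegative by hypothesis. So $\xi\le\tilde Y_0+\int\tilde Z\,dX-\frac{\gamma'}2\int\tilde Z^2dt$. By Lemma 1, type $\theta+\delta$ values the right side at $\tilde Y_0=V+\kappa\rho_0$.

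For item 2, let $\delta\neq0$. We have $\kappa-\delta=b\delta\kappa$ and $0<\kappa/\delta\le2$. Therefore
$$2\delta\kappa x+\gamma'\kappa^2x^2\le\delta\kappa\,(2u+2\bar\theta u^2)=\kappa-\delta.$$

For item 3, note that $e^{4bx}\ge(1-bx)^{-2}$ for $0\le x\le1/(2b)$, with the reverse inequality for $x\le0$. For either sign of $\delta$,
$$V(\theta+\delta)-V(\theta)=\int_0^\delta\rho(\theta+x)\,dx\ge\rho(\theta)\int_0^\delta\frac{dx}{(1-bx)^2}=\frac{\delta\,\rho(\theta)}{1-b\delta}.$$
Items 1 and 2 complete the proof. ∎

### B.4 Proof of Theorem 4

By (9) and Theorem 1, optimality and uniqueness follow once we show that the menu is feasible and that $\rho(\theta)=I_0(\xi_\theta)$. We apply Lemma 3 with $u=r\bar s/4$.

With $\delta=0$, we have $k=r$ and $\alpha=-r$. The score satisfies $dW=dX-\gamma Z\,dt$, so it is a Brownian motion under $Q$. Since $dy=Z\,dW-\frac r2Z^2dt$,
$$\rho_t=\frac1r\big[\ell(t,W_t)-E^Q_tg(W_T)\big],\qquad\eta_t=\frac1r\big[Z_t-E_t^Qg'(W_T)\big].$$
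At $t=0$, the first identity gives $I_0=\rho(\theta)$. Write $s=\bar z^2T\le\bar s$.

**Step 1: The bound on $\eta$.** For the highest type, $\eta=0$. For the others, $0\le(\log g')'=r\bar zq(1-q)\le r\bar z/4$. In (15), the drift moves $W_T^{t,w}$ upward by at most $r\bar zT$. Hence
$$E_t^Qg'(W_T)\le Z_t\le e^{r^2s/4}\,E_t^Qg'(W_T).$$
It follows that $0\le\eta\le r^{-1}(1-e^{-r^2s/4})Z\le uZ$.

**Step 2: A formula for $\rho$.** Fix $\theta<\bar\theta$. Until Step 5, expectations are under $Q$. Let $x=\bar z(W_T-w_0)$, which is normal with mean $0$ and variance $s$. Then $y=g(W_T)$ solves
$$y+\frac nr(1-e^{-ry})=x+c,$$
where the constant $c$ is determined by $Ee^{ry}=1$. So $\rho=\Psi(n,s):=-Ey/r$. By the implicit function theorem, $c$ and $\Psi$ are continuously differentiable in $(n,s)\in(0,\infty)^2$.

Put $L=e^{ry}$. Then
$$y_x=q=\frac L{L+n},\qquad y_{xx}=rq^2(1-q),\qquad L_x=rLq,\qquad L_{xx}=r^2Lq^2(2-q).$$
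Let $\pi=E[Lq]=Z_0/\bar z$. The function $L^2/(L+n)$ is strictly convex in $L$, so $\pi>1/(1+n)$. Together with items 1 and 2 of Theorem 1, this proves the stated bounds on $E^PZ_t$.

The best linear contract attains $S-mI_0=\theta^2T/(2(A+m))$. The optimal contract does at least as well, and it has $S\le\bar S$. Therefore
$$\Psi\le\frac s{2(1+n)}. \tag{16}$$

**Step 3: $\Psi$ increases in $s$.** Differentiate $EL=1$ and $Ey$ in $s$ using the heat equation, and eliminate $c_s$. This gives
$$2\Psi_s=\frac{Eq}\pi\,E[Lq^2(2-q)]-E[q^2(1-q)].$$
Both $L$ and $q(2-q)$ increase in $x$, so they are positively correlated under the weights $q/Eq$. The first term is therefore at least $E[q^2(2-q)]$, and $\Psi_s\ge0$.

**Step 4: $\Psi$ decreases quickly in $n$.** Differentiating in $n$ gives $y_n=(1-jL)/(r(L+n))$, where $j=1-rc_n$, together with $E[Ly_n]=0$. Thus
$$-\Psi_n=\frac1rE[(1-jL)y_n]=\frac1{r^2}E\Big[\frac{(1-jL)^2}{L+n}\Big].$$
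Gaussian integration by parts gives
$$\bar x:=E[Lx]=rs\pi,\qquad E[Lx^2]=s+s^2EL_{xx}\le s+r^2s^2\pi.$$
Using $1-\pi\le n\pi$, we get
$$E[(L+n)(x-\bar x)^2]\le(1+n)s+r^2s^2\pi(1-\pi+n\pi)\le(1+n)s+2nr^2s^2\pi^2.$$
Since $E[(1-jL)(x-\bar x)]=-\bar x$, the Cauchy–Schwarz inequality yields
$$-\Psi_n\ge\frac s{(1+n)\pi^{-2}+2nr^2s}\ge\frac s{(1+n)\,[(1+n)^2+2r^2s]}.$$

**Step 5: Conclusion.** The variance $s$ increases in $\theta$. Steps 3 and 4, inequality (16), and Assumption 1 give
$$\frac{\rho'(\theta)}{\rho(\theta)}\ge\frac{-2n'(\theta)}{(1+n)^2+2r^2\bar s}\ge2r\bar s\Big(1+\frac{\bar\theta r\bar s}4\Big)=4b.$$
So $\rho(\theta)e^{-4b\theta}$ is nondecreasing below $\bar\theta$. This extends to $\bar\theta$, because $\rho(\bar\theta)=\bar s/2$ bounds $\rho$ by (16).

Integrating $4b\le-2n'/(1+n)^2$ over types gives $4b(\bar\theta-\underline\theta)\le2$. Every misreport therefore has size at most $1/(2b)$, and Lemma 3 shows that none is profitable. ∎

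### B.5 Proof of Theorem 5

The cost $\mathcal L(T)$ is the infimum of $\int(\bar S-S+V)\,dF$ over feasible menus. The null menu shows that $\mathcal L(T)=O(T)$.

**Step 1: The cost is always at least of order $\log T$.** For $\theta<\bar\theta$, let $\mathcal L_\theta=\bar S-S+\lambda I_0\ge0$, evaluated at contract (8) with $\delta=0$ and $m=\lambda(\theta)$. By (9), $\mathcal L(T)\ge\int\mathcal L_\theta\,dF$.

Fix $\theta$ and consider horizons with $\mathcal L_\theta\le\sqrt T$. Let $H=\{\tau_T\ge\bar z^2T/4\}$. Outside $H$, we have $\int(Z-\bar z)^2dt\ge\bar z^2T/4$. Markov's inequality, applied to (3) and to $I_0=\frac12E^Q\tau_T$, gives
$$P(H^c)=O(T^{-1/2}),\qquad Q(H)=O(T^{-1/2}).$$
The drifts under $P$ and $Q$ differ by $rZ$, so $D_{KL}(Q\|P)=r^2I_0$. By the data-processing inequality,
$$r^2I_0\ge Q(H^c)\log\frac1{P(H^c)}-\log2\ge\Big(\frac12-o(1)\Big)\log T.$$
Hence $\liminf_T\mathcal L_\theta/\log T\ge\lambda(\theta)/(2r^2)$. Fatou's lemma gives the claim.

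**Step 2: Above the threshold, the cost is at least of order $T$.** Choose $\underline\theta<\theta_1<\theta_2<\bar\theta$ and $\omega_0>0$ such that
$$\omega=(\theta_2-\theta)(\theta+r)-r^2\ge\omega_0\quad\text{for all }\theta\in[\underline\theta,\theta_1].$$
Then $\gamma'=\theta_2-r>0$, because $\gamma'A=\theta^2+\omega$. In any feasible menu, Lemma 2 and Jensen's inequality give, for each $\theta\le\theta_1$,
$$V(\theta_2)\ge\frac1{\gamma'}\log E^PN_T\ge\frac{\omega_0}{2\gamma'}E^P\tau_T.$$
If $V(\theta_2)\ge\omega_0\bar z(\underline\theta)^2T/(8\gamma')$, every type above $\theta_2$ earns a rent of order $T$. Otherwise $E^P\tau_T\le\bar z^2T/4$ for every $\theta\le\theta_1$. The triangle inequality and (3) then give $\bar S-S\ge\bar S/4$ for these types. In both cases the loss is at least a constant times $T$.

**Step 3: Contracts that freeze pay.** Fix $0<\varepsilon<\min(r,\underline\theta)$ and let $u=1/(2r-\varepsilon)$. For type $\theta$ and a depth $d>0$, define
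$$y_t=\bar zX_t-\Big(\theta-\frac\varepsilon2\Big)\bar z^2t,\qquad\sigma=\inf\{t:y_t=-d\},\qquad Z_t=\bar z\,\mathbf 1_{\{t<\sigma\}}.$$
Under $P$, the process $e^{-\varepsilon y}$ stopped at $\sigma$ is a martingale. So $P(\sigma\le T)\le e^{-\varepsilon d}$, and by (3),
$$\bar S-S\le\bar S\,e^{-\varepsilon d}.$$

Under $Q$ and before $\sigma$, $y$ is a Brownian motion with volatility $\bar z$ and drift $-\bar z^2/(2u)$. Let $\sigma_x$ be the time such a process takes to fall by $x$, so that $\frac{\bar z^2}2E\sigma_x=ux$. Define
$$G(t,x)=\frac{\bar z^2}2E\min(\sigma_x,T-t).$$
This function is smooth for $x>0$ and $t<T$, and the strong Markov property gives $0\le G_x\le u$. Before $\sigma$ we have $\rho_t=G(t,y_t+d)$, and afterwards $\rho_t=0$. Hence $0\le\eta\le uZ$.

The function $G(0,\cdot)$ increases continuously from $0$ to $\bar z^2T/2$. Given a constant $c>0$, for large $T$ we can therefore choose each type's depth $d_\theta$ so that
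$$\rho(\theta)=G(0,d_\theta)=\frac u\varepsilon\,e^{c(\theta-\underline\theta)}\log T.$$
Set $V(\theta)=\int_{\underline\theta}^\theta\rho$. Since $\rho(\theta)\le ud_\theta$, we have $d_\theta\ge\varepsilon^{-1}\log T$. The surplus loss is thus $O(1)$, and rents are $O(\log T)$. In particular, the relaxed problem (9) loses $O(\log T)$ for any range of types.

**Step 4: Below the threshold, this menu is feasible.** Define
$$\delta^*=\frac{(2r-\varepsilon)^2}{4(\theta+r-\varepsilon)},\qquad\kappa^*=\frac{(2r-\varepsilon)^2}{2\theta-\varepsilon}\le\frac{4r^2}{\underline\theta}.$$
Then
$$\gamma+\delta^*=\frac{(2\theta-\varepsilon)^2}{4(\theta+r-\varepsilon)}>0.$$
So at $(\delta^*,\kappa^*)$, the left side of the condition in item 1 of Lemma 3 is increasing in $x$. Substitution shows that it equals $\kappa^*$ at $x=u$. The condition therefore holds.

As $\varepsilon\to0$, the sum $\theta+\delta^*$ converges uniformly to $\theta+r^2/(\theta+r)$. This limit is increasing in $\theta$, and below the threshold it exceeds $\bar\theta$ already at $\underline\theta$. Fix $\varepsilon$ so small that $\theta+\delta^*\ge\bar\theta$ for all $\theta$. Since $v(\xi,\cdot)$ is nondecreasing,
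$$v(\xi_\theta,\theta')\le V(\theta)+\frac{4r^2}{\underline\theta}\,\rho(\theta)\qquad\text{for all }\theta'\in[\underline\theta,\bar\theta]. \tag{17}$$

Choose $c\ge4b$ so large that $(e^{c/(2b)}-1)/c\ge4r^2/\underline\theta$. Consider type $\theta'=\theta+\delta$ taking the contract $\xi_\theta$.

- If $|\delta|\le1/(2b)$, he does not gain, by item 3 of Lemma 3.
- If $\delta>1/(2b)$, then $V(\theta')-V(\theta)=\rho(\theta)(e^{c\delta}-1)/c$. By (17), he does not gain.
- If $\delta<-1/(2b)$, monotonicity of $v$ and items 1 and 2 of Lemma 3 give
$$v(\xi_\theta,\theta')\le v\Big(\xi_\theta,\theta-\frac1{2b}\Big)\le V(\theta)-\frac{\rho(\theta)}{3b}\le V(\theta)-\frac{\rho(\theta)}c\le V(\theta').$$

The menu is feasible, so $\mathcal L(T)=O(\log T)$. ∎
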